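\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Three geodesics and the area of a convex surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexandrov conjectured that a closed convex surface of area $A$ and intrinsic diameter $D$ satisfies $A\le \frac{\pi}{2}D^2$. The best known constant is $2\pi/3\approx 2.094$, due to Stehl\'ik. We prove $A\le 1.83\,D^2$, which closes more than half of the remaining gap. The new tool is that, from any point of a Riemannian two-sphere, there are three minimizing geodesics with a common endpoint whose $D/2$-neighbourhood is the whole sphere. We also prove that a closed surface with curvature at least $-1$ and Euler characteristic $\chi$ has area at most $(7-2\chi)(D+\pi)e^{D/2}$. The exponent $D/2$ is optimal.
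\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected surface with area $A$, intrinsic diameter $D$, Gaussian curvature $K$ and Euler characteristic $\chi$. Alexandrov \cite{Al} conjectured that $A/D^2\le\pi/2\approx1.571$ when $M$ is a sphere with $K\ge0$. Equality holds for the doubly covered disc. The conjecture is known for special classes, including surfaces of revolution and ellipsoids; see \cite{FK}.

\subsection*{Previous results}
Bishop's inequality gives $A/D^2\le\pi$. The best successive bounds for spheres with $K\ge0$ are:
\[
\begin{array}{ll}
8/\pi\approx 2.546 & \text{Calabi and Cao \cite{CC}, 1992},\\[2pt]
(\sqrt{21}-3)\pi/2\approx 2.486 & \text{Shioya \cite{Sh}, 2014},\\[2pt]
2\pi/3\approx 2.094 & \text{Stehl\'ik \cite{St}, November 2026}.
\end{array}
\]
Shioya's theorem covers every $\chi$ and every lower curvature bound. For $K\ge-1$, fixed $\chi$ and large $D$, his bound is at least of order $e^{D}$, as is Bishop's.

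\subsection*{New results}

\begin{theorem}\label{main}
Let $M$ be a smooth Riemannian two-sphere with $K\ge 0$, or any closed convex surface in $\mathbb R^3$. Then
\[
A\le 1.83\,D^2 .
\]
\end{theorem}

The constant is smaller than $7\pi/12=1.8325\ldots$, the midpoint between Stehl\'ik's bound and the conjectured value. We do not prove the conjecture itself.

The proof rests on the following statement, which needs no curvature assumption.

\begin{theorem}\label{cover}
Let $M$ be a closed connected Riemannian surface and let $q\in M$. There are $7-2\chi$ minimizing geodesics starting at $q$, not necessarily distinct or nonconstant, whose union $G$ satisfies
\[
d(x,G)\le D/2\qquad\text{for all }x\in M .
\]
If $M$ is a sphere, the three geodesics can be chosen with a common endpoint.
\end{theorem}

Under a negative curvature bound, this halves the exponent in Shioya's estimate for every topological type.

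\begin{theorem}\label{hyp}
If $M$ is a closed connected Riemannian surface with $K\ge-1$, then
\[
A\le(7-2\chi)(D+\pi)\,e^{D/2}.
\]
For every $D\ge4$ there is a sphere with $K\ge-1$, diameter $D$ and area at least $4\pi(\cosh(D/2-1)-1)$. Thus the exponent $D/2$ cannot be lowered.
\end{theorem}

\subsection*{Method and credit}
Shioya averaged the Fiala--Hartman inequality over its base point. Stehl\'ik's refinement reduces the problem to a lower bound for $\int_M(D-d(q,\cdot))^2\,dA$, and he uses the Bishop--Gromov bound $AD^2/6$. We use the same reduction in Section~\ref{final}, but prove a stronger lower bound. By Theorem~\ref{cover}, the part of $M$ far from $q$ lies in three tubes, and these cannot hold much area.

Theorem~\ref{cover} is a continuous relative of the shortest-path separators of Lipton and Tarjan \cite{LT}. Such separators give graph analogues of Theorem~\ref{hyp}; see \cite{FHS,NPW}. Our proof is a coning argument in the style of Gromov's work on the filling radius \cite{Gr}.

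\section{Standard facts}

We use four known results. In (BG), (T) and (FH), $M$ is a smooth sphere with $K\ge0$. For (BG), (T) and (J), see \cite{CE,Ch}.

\smallskip
\noindent\textbf{(BG)} (Bishop--Gromov.) If $V(s)$ is the area of the open ball $B(q,s)$, then $V(s)/s^2$ is nonincreasing.

\smallskip
\noindent\textbf{(T)} (Toponogov.) If two minimizing geodesics of lengths $l_1,l_2$ leave a point at an angle at most $\theta\le\pi$, then the squared distance between their endpoints is at most $l_1^2+l_2^2-2l_1l_2\cos\theta$.

\smallskip
\noindent\textbf{(J)} Suppose $K\ge0$. At the end of a minimizing radius of length $t$, the Jacobian of geodesic polar coordinates is at most $t$. If $\gamma$ is a unit-speed geodesic with unit normal $n$, the Jacobian of $(u,t)\mapsto\exp_{\gamma(u)}(tn)$ is at most $1$ wherever the normal segment realizes the distance to $\gamma$. For $K\ge-1$ the two bounds are $\sinh t$ and $\cosh t$. These follow from Sturm comparison for $J''+KJ=0$, since a minimizing segment has no interior conjugate or focal point.

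\smallskip
\noindent\textbf{(FH)} For $p\in M$ and $R_p=\max_x d(p,x)$,
\[
A\le\pi R_p^2-\frac12\int_M\bigl(R_p-d(p,q)\bigr)^2K(q)\,dA(q).
\]
This is the integrated form of the Fiala--Hartman inequality \cite{Fi,Ha}; see \cite[Section~2]{Sh} or \cite[Lemma~4]{St}.

\section{The covering theorem}

\begin{proof}[Proof of Theorem~\ref{cover}]
We use singular chains with coefficients in $\mathbb Z_2$, and write $|C|$ for the support of a chain $C$. If $C$ is a $2$-chain and $x\notin|\partial C|$, let $\deg_xC$ be the class of $C$ in $H_2(M,M\setminus\{x\})=\mathbb Z_2$. This degree is additive in $C$ and locally constant in $x$. The fundamental cycle has degree $1$ everywhere. A $2$-cycle of degree $0$ at some point is null-homologous.

Fix $\varepsilon>0$ and triangulate $M$ by triangles of diameter less than $\varepsilon$. Order the vertices, so that the simplices become singular simplices. For each vertex $v$ choose a minimizing geodesic $\gamma_v$ from $q$ to $v$. For an edge $e=vv'$ define the cycle
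\[
z_e=\gamma_v+e+\gamma_{v'} .
\]
Every simplicial $1$-cycle is the sum of the $z_e$ over its edges. Hence we can choose $m=2-\chi$ cycles $z_{e_1},\dots,z_{e_m}$ that represent a basis of $H_1(M)$. For the sphere none are needed.

For each edge $e$, add to $z_e$ the unique sum of basis cycles that makes it null-homologous, and call the result $w_e$. For every triangle $\Delta$ we have $\sum_{e\subset\Delta}z_e=\partial\Delta$. The three corrections therefore cancel, and
\begin{equation}\label{bd}
\sum_{e\subset\Delta}w_e=\partial\Delta .
\end{equation}
Let $S_\Delta$ be the union of $\Delta$, the three geodesics to its vertices, and $|z_{e_1}|,\dots,|z_{e_m}|$.

We claim that some $\Delta$ satisfies $d(x,S_\Delta)\le D/2$ for all $x$. Suppose not, and choose for each $\Delta$ a point $x_\Delta$ with $d(x_\Delta,S_\Delta)>D/2$.

Let $e$ be the common edge of two triangles $\Delta$ and $\Delta'$. Since $|w_e|\subset S_\Delta\cap S_{\Delta'}$, every path from $x_\Delta$ to $x_{\Delta'}$ that meets $|w_e|$ is longer than $D$. So a minimizing geodesic between these points misses $|w_e|$. Choose a $2$-chain $C_e$ with $\partial C_e=w_e$. Its degrees at $x_\Delta$ and $x_{\Delta'}$ agree. Adding the fundamental cycle if necessary, we make both zero.

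By \eqref{bd}, the chain $Z_\Delta=\Delta+\sum_{e\subset\Delta}C_e$ is a cycle. It has degree $0$ at $x_\Delta$, because $x_\Delta\notin\Delta$, so it is null-homologous. But every edge lies in exactly two triangles, so $\sum_\Delta Z_\Delta=\sum_\Delta\Delta$ is the fundamental cycle. This contradiction proves the claim.

The set $S_\Delta$ lies within distance $\varepsilon$ of $3+2m=7-2\chi$ minimizing geodesics from $q$. Three of them end within $\varepsilon$ of one another. Let $\varepsilon\to0$ and pass to a subsequence along which all these geodesics converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyp}]
Consider a point within distance $D/2$ of a minimizing geodesic. It is reached from a nearest point of that geodesic either along a normal, or from an endpoint in an outward half-circle of directions. By (J), the $D/2$-neighbourhood of the geodesic has area at most
\[
2D\sinh(D/2)+2\pi\bigl(\cosh(D/2)-1\bigr)\le(D+\pi)e^{D/2}.
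\]
Theorem~\ref{cover} now gives the upper bound.

For the example, take a smooth concave function $\varphi$ on $[0,D]$ that equals $\min(t,D-t)$ when $|t-D/2|\ge1$, and put $f=\sinh\varphi$. Then $|\varphi'|\le1$, so $f''\le f$. Hence $dt^2+f(t)^2d\theta^2$ is a smooth metric on the sphere with $K\ge-1$. The poles are at distance $D$, and any two points are joined through one of the poles by a path of length at most $D$. The two polar discs of radius $D/2-1$ have total area $4\pi(\cosh(D/2-1)-1)$.
\end{proof}

\section{Reduction to the plane}

From now on $M$ is a smooth sphere with $K\ge0$, scaled so that $D=1$. For $q\in M$ put
\[
I(q)=\int_M\bigl(1-d(q,x)\bigr)^2\,dA(x).
\]
For $\frac12<r<1$ define
\[
c_r=1-\frac{4r}3+\frac{r^2}2,
\qquad
F_r(\rho)=\begin{cases}0,&\rho<r,\\ c_r-(1-\rho)_+^2,&\rho\ge r,\end{cases}
\]
where $y_+=\max(y,0)$. The number $c_r$ is the mean of $(1-|z|)^2$ over the Euclidean disc $|z|<r$. In particular $c_r>(1-r)^2$, so $F_r$ is nondecreasing and $0\le F_r\le c_r$.

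For $0\le b\le\pi/2$ let
\[
T_b=\{(s,t)\in[0,1]\times[0,\tfrac12]:\ t\cos b\le(1-s)\sin b\},
\]
and define $a_r$ on $[0,\pi]$ by
\[
a_r(b)=
\begin{cases}
\displaystyle\iint_{T_b}F_r\bigl(\sqrt{s^2+t^2}\bigr)\,ds\,dt,&b\le\pi/2,\\[10pt]
a_r(\pi/2)+c_r(b-\pi/2)/8,&b\ge\pi/2 .
\end{cases}
\]
The function $a_r$ is nondecreasing, and $a_r(0)=0$.

\begin{lemma}\label{tube}
For every $q\in M$ there are $b_1,b_2,b_3\ge0$ with $b_1+b_2+b_3=\pi$ such that, for all $r\in(\frac12,1)$,
\[
I(q)\ge c_rA-2\sum_{j=1}^3a_r(b_j).
\]
\end{lemma}

\begin{proof}
Write $\rho=d(q,\cdot)$. By (BG),
\[
\int_{B(q,r)}(1-\rho)^2dA=(1-r)^2V(r)+\int_0^r2(1-s)V(s)\,ds\ge c_rV(r).
\]
Hence $I(q)\ge c_rA-\int_MF_r(\rho)\,dA$. It remains to prove
\begin{equation}\label{far}
\int_MF_r(\rho)\,dA\le2\sum_ja_r(b_j).
\end{equation}

Let $G$ be given by Theorem~\ref{cover}. It consists of $k\le3$ distinct minimizing geodesics from $q$ to a point $q'$, of common length $\ell\le1$. If $\ell=0$, then $\rho\le\frac12$ everywhere and the left side of \eqref{far} vanishes. So assume $\ell>0$.

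The geodesics meet only at $q$ and $q'$, and cut $M$ into open discs $\Omega_1,\dots,\Omega_k$. Each disc has two sides; when $k=1$ these are the two sides of the same geodesic. Let $2b_j$ be the angle of $\Omega_j$ at $q'$, and put $b_j=0$ for $j>k$. Then $\sum b_j=\pi$.

We sort the points $x\notin G$ by a nearest point of $G$, which is at distance at most $\frac12$.

\smallskip
\emph{The nearest point is $q$.} Then $\rho(x)\le\frac12<r$, so $F_r(\rho(x))=0$.

\smallskip
\emph{The nearest point is $q'$.} By the first variation formula, a minimizing geodesic from $q'$ to $x$ makes an angle of at least $\pi/2$ with each geodesic of $G$. The set of such directions has measure $\sum_j(2b_j-\pi)_+$. By (J) and $F_r\le c_r$, these points contribute at most
\begin{equation}\label{fan}
2\sum_j c_r\,(b_j-\pi/2)_+/8
\end{equation}
to the integral in \eqref{far}.

\smallskip
\emph{The nearest point is interior to a side of $\Omega_j$, where $x\in\Omega_j$.} Let this point be at distance $u\in(0,\ell)$ from $q'$, and let $t=d(x,G)$. Then $x$ is reached from it along the normal pointing into $\Omega_j$. Put $\rho'=d(q',x)$ and $b=b_j$. By (T),
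\begin{equation}\label{hinge}
\rho(x)^2\le(\ell-u)^2+t^2\le(1-u)^2+t^2,
\qquad
\rho'^2\le u^2+t^2 .
\end{equation}
We claim that
\begin{equation}\label{wedge}
t\cos b\le u\sin b\qquad\text{if }b<\pi/2 .
\end{equation}

In this case $k\ge2$. A minimizing geodesic from $q'$ to $x$ meets $G$ only at $q'$. Indeed, it is the unique shortest path from $q'$ to each of its interior points. So it cannot pass through $q$, and if it met the interior of a geodesic of $G$, it would follow that geodesic and end on $G$.

It therefore leaves $q'$ into $\Omega_j$, and makes an angle of at most $b$ with one of the two sides. Apply (T) to $x$ and the point of that side at distance $\sigma$ from $q'$. This gives
\[
t^2\le\rho'^2+\sigma^2-2\rho'\sigma\cos b\qquad(0\le\sigma\le\ell).
\]
If $\rho'\cos b>\ell$, then taking $\sigma=\ell$ and using \eqref{hinge} gives $t^2<\rho'^2-\ell^2<t^2$, which is absurd. So we may take $\sigma=\rho'\cos b$. We obtain
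\[
t^2\le\rho'^2\sin^2b\le(u^2+t^2)\sin^2b,
\]
which is \eqref{wedge}.

Thus $(1-u,t)\in T_{\min(b,\pi/2)}$. Since $F_r$ is nondecreasing, \eqref{hinge} gives
\[
F_r(\rho(x))\le F_r\bigl(\sqrt{(1-u)^2+t^2}\bigr).
\]
By (J) and the area formula, each of the two sides of $\Omega_j$ contributes at most $a_r(\min(b_j,\pi/2))$. Adding these contributions to \eqref{fan} proves \eqref{far}.
\end{proof}

\section{The planar estimate}

Put $r_1=\sqrt5/4$, $r_2=3/5$ and $\beta=\arcsin(3/5)$.

\begin{lemma}\label{plane}
Let $b_1,b_2,b_3\ge0$ have sum $\pi$.
\begin{enumerate}
\item[(i)] If $\min_jb_j\le\beta$, then $2\sum_ja_{r_1}(b_j)<0.3694$.
\item[(ii)] If $\min_jb_j\ge\beta$, then $2\sum_ja_{r_2}(b_j)<0.3121$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $\rho=\sqrt{s^2+t^2}$, and ``the disc'' is $\{\rho\le r\}$. Put
\[
\delta=\sqrt{r^2-1/4},\qquad O=(0,0),\qquad E=(1,0),\qquad P=(\delta,\tfrac12).
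\]
The set $T_b$ is the part of the rectangle $[0,1]\times[0,\frac12]$ swept by the rays from $E$ that make an angle $\theta\le b$ with $EO$. All six-digit decimals below are values of the displayed elementary formulas, with error less than $10^{-6}$.

\smallskip
\emph{Step 1: the value at $\pi/2$.}
The part of the rectangle above $OP$ lies in the disc and contributes nothing. The rest is a trapezoid $Z$ of area $\frac12-\frac\delta4$. It meets the disc in a full sector, on which $(1-\rho)^2$ has mean $c_r$. Hence
\[
a_r(\pi/2)=\iint_Z\bigl(c_r-(1-\rho)_+^2\bigr)\,ds\,dt .
\]
Integrate $(1-\rho)_+^2$ in polar coordinates $(\rho,\phi)$ about $O$. The range $\phi\le\pi/6$ gives $\pi/72$. On the remaining range, put $\xi=\cot\phi\in[2\delta,\sqrt3]$. There $\rho$ runs up to $\frac12\sqrt{1+\xi^2}$, and the integral is
\[
\int_{2\delta}^{\sqrt3}\Bigl(\frac18-\frac{\sqrt{1+\xi^2}}{12}+\frac{1+\xi^2}{64}\Bigr)d\xi .
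\]
The integrand has the primitive
\[
\Phi(\xi)=\frac{9\xi}{64}+\frac{\xi^3}{192}-\frac{\xi\sqrt{1+\xi^2}+\arsinh\xi}{24},
\]
so
\[
a_r(\pi/2)=c_r\Bigl(\frac12-\frac\delta4\Bigr)-\frac\pi{72}-\Phi(\sqrt3)+\Phi(2\delta).
\]
We have $\Phi(\sqrt3)\approx0.071422$, and the other values are:
\[
\begin{array}{c|cccc}
r&c_r&2\delta&\Phi(2\delta)&a_r(\pi/2)\\\hline
r_1&0.410894&1/2&0.027621&0.092331\\
r_2&0.38&\sqrt{11}/5&0.035702&0.079139
\end{array}
\]

\smallskip
\emph{Step 2: a majorant.}
Let $\arcsin r\le\theta\le\pi/2$. The ray from $E$ at angle $\theta$ has length $1/(2\sin\theta)$ inside the rectangle. On it $\rho\ge\sin\theta\ge r$, so $F_r(\rho)\ge c_r-(1-\sin\theta)^2$. Put
\[
Q_r(y)=c_ry^2-(y-1)^2,
\qquad
h_r(\theta)=\begin{cases}Q_r(1/\sin\theta),&\theta\le\pi/2,\\ c_r,&\theta\ge\pi/2.\end{cases}
\]
For $b\le\pi/2$, integrate over $T_{\pi/2}\setminus T_b$ in polar coordinates about $E$. For $b\ge\pi/2$, use the definition of $a_r$. In both cases,
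\begin{equation}\label{maj}
a_r(b)\le\bar a_r(b):=a_r(\pi/2)+\frac18\int_{\pi/2}^bh_r(\theta)\,d\theta
\qquad(\arcsin r\le b\le\pi).
\end{equation}
For $b\le\pi/2$ the majorant is
\[
\bar a_r(b)=a_r(\pi/2)-\frac18\Bigl((c_r-1)\cot b+2\arsinh(\cot b)-\frac\pi2+b\Bigr).
\]
In particular,
\begin{equation}\label{values}
\bar a_{r_1}(\beta)\approx0.031775,
\qquad
\bar a_{r_2}(\pi/3)\approx0.052007 .
\end{equation}

\smallskip
\emph{Step 3: proof of (ii).}
Take $r=r_2$, so that $\arcsin r=\beta$, and drop the subscript. The quadratic $Q(y)=-0.62y^2+2y-1$ is concave and increases on $[1,2/\sqrt3]$. Also $Q(5/3)>0.6>Q(2/\sqrt3)$. Hence $h\ge h(\pi/3)$ on $[\beta,\pi/3]$ and $h\le h(\pi/3)$ on $[\pi/3,\pi]$. By \eqref{maj},
\[
a(b)\le\bar a(\pi/3)+\tfrac18h(\pi/3)\,(b-\pi/3)\qquad(\beta\le b\le\pi).
\]
Summing over $b_1,b_2,b_3$ gives $2\sum_ja(b_j)\le6\,\bar a(\pi/3)<0.3121$.

\smallskip
\emph{Step 4: proof of (i).}
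Take $r=r_1$ and drop the subscript. Put
\[
g(b)=a(b)-cb/8,\qquad \bar g(b)=\bar a(b)-cb/8 .
\]
Let $\theta_0=\arctan(2/3)$, which is the angle of the ray $EP$, and let $\theta_1=\arcsin r$. Then
\[
0.588<\theta_0<\theta_1<0.594<\beta .
\]
Since $c>\frac13$, for $1\le y\le2$ we have
\[
Q(y)-c=(y-1)\bigl(1+c-(1-c)y\bigr)\ge0 .
\]
So $\bar g$ is nondecreasing on $[\theta_1,\pi]$, and it is constant on $[\pi/2,\pi]$.

We now show that $g\le0$ on $[0,\beta]$, treating three intervals.

On $[\theta_1,\beta]$ we have $g\le\bar g(\beta)<-0.001$, by \eqref{values} and $c\beta/8\approx0.033051$.

On $[\theta_0,\theta_1]$ the monotonicity of $a$ gives $g\le g(\theta_1)+c(\theta_1-\theta_0)/8<0$.

For $\theta\le\theta_0$, the ray at angle $\theta$ leaves the rectangle at a point of the disc. So its part inside the rectangle and outside the disc is an initial segment, along which $\rho$ decreases from $1$ to $r$. On this segment the distance from $E$ is $\cos\theta-\sqrt{\rho^2-\sin^2\theta}$. Therefore
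\[
a'(\theta)=\int_r^1F(\rho)\,\rho\,\Bigl(\frac{\cos\theta}{\sqrt{\rho^2-\sin^2\theta}}-1\Bigr)\,d\rho .
\]
The square of the fraction is $1+(1-\rho^2)/(\rho^2-\sin^2\theta)$, which is nondecreasing in $\theta$. So $g$ is convex on $[0,\theta_0]$. Since $g(0)=0$ and $g(\theta_0)<0$, we get $g\le0$ on this interval too.

Finally, $\bar g(\pi/2)=a(\pi/2)-c\pi/16>0.01$, so $g\le\bar g(\pi/2)$ on all of $[0,\pi]$. As one of the $b_j$ is at most $\beta$,
\[
\sum_ja(b_j)=\frac{c\pi}8+\sum_jg(b_j)\le\frac{c\pi}8+2\bar g(\pi/2)=2a(\pi/2).
\]
Thus $2\sum_ja(b_j)\le4a(\pi/2)<0.3694$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{final}

First let $M$ be smooth, with $D=1$, and suppose that $A\ge1.83$. By Lemmas~\ref{tube} and~\ref{plane}, every $q\in M$ satisfies
\begin{equation}\label{lower}
I(q)\ge\min\{0.4108A-0.3694,\ 0.38A-0.3121\}>0.3823 .
\end{equation}

We now apply the averaging argument of Shioya and Stehl\'ik. By Gauss--Bonnet, $d\mu=K\,dA/4\pi$ is a probability measure. Fix $p\in M$ and put $m_i=\int_M d(p,q)^i\,d\mu(q)$ for $i=1,2$. Inequality (FH) says that $A\le\psi(R_p)$, where
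\[
\psi(R)=\pi R^2-2\pi\int_M\bigl(R-d(p,q)\bigr)^2d\mu(q)=\pi\bigl(-R^2+4m_1R-2m_2\bigr).
\]
Since $m_2\ge m_1^2$, we have $A\le\max\psi=\psi(2m_1)\le2\pi m_1^2$. As $A>\pi/2$, this forces $2m_1>1$. So $\psi$ increases on $[0,1]$, and $R_p\le1$ gives
\[
A\le\psi(1)=\pi-2\pi\int_M\bigl(1-d(p,q)\bigr)^2d\mu(q).
\]
This holds for every $p$. Integrating in $p$ with respect to area and using Fubini's theorem, we obtain
\[
\int_MI(q)\,d\mu(q)\le\frac A2-\frac{A^2}{2\pi}.
\]
The right side decreases for $A\ge\pi/2$, and at $A=1.83$ it is less than $0.3821$. This contradicts \eqref{lower}. Hence $A<1.83\,D^2$ in the smooth case.

A convex body with nonempty interior is a Hausdorff limit of smooth convex bodies. The areas and intrinsic diameters of their boundaries converge; see \cite{Al} and the proof of Theorem~1 in \cite{St}. So $A\le1.83\,D^2$ passes to the limit. A doubly covered plane convex domain satisfies $A\le\frac\pi2D^2$ by the planar isodiametric inequality. \qed

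\begin{thebibliography}{99}

\bibitem{Al} A.~D. Alexandrow, \emph{Die innere Geometrie der konvexen Fl\"achen}, Akademie-Verlag, Berlin, 1955.

\bibitem{CC} E. Calabi and J. Cao, \emph{Simple closed geodesics on convex surfaces}, J. Differential Geom. \textbf{36} (1992), 517--549.

\bibitem{Ch} I. Chavel, \emph{Riemannian Geometry: A Modern Introduction}, 2nd ed., Cambridge University Press, 2006.

\bibitem{CE} J. Cheeger and D.~G. Ebin, \emph{Comparison Theorems in Riemannian Geometry}, AMS Chelsea, 2008.

\bibitem{FHS} M. Fellows, P. Hell and K. Seyffarth, \emph{Large planar graphs with given diameter and maximum degree}, Discrete Appl. Math. \textbf{61} (1995), 133--153.

\bibitem{Fi} F. Fiala, \emph{Le probl\`eme des isop\'erim\`etres sur les surfaces ouvertes \`a courbure positive}, Comment. Math. Helv. \textbf{13} (1941), 293--346.

\bibitem{FK} P. Freitas and D. Krej\v{c}i\v{r}\'ik, \emph{Alexandrov's isodiametric conjecture and the cut locus of a surface}, arXiv:1406.0811.

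\bibitem{Gr} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem{Ha} P. Hartman, \emph{Geodesic parallel coordinates in the large}, Amer. J. Math. \textbf{86} (1964), 705--727.

\bibitem{LT} R.~J. Lipton and R.~E. Tarjan, \emph{A separator theorem for planar graphs}, SIAM J. Appl. Math. \textbf{36} (1979), 177--189.

\bibitem{NPW} E. Nevo, G. Pineda-Villavicencio and D.~R. Wood, \emph{On the maximum order of graphs embedded in surfaces}, arXiv:1312.1753.

\bibitem{Sh} T. Shioya, \emph{Estimate of isodiametric constant for closed surfaces}, arXiv:1407.8275.

\bibitem{St} M. Stehl\'ik, \emph{An improved isodiametric inequality for convex surfaces}, arXiv:2611.08829.

\end{thebibliography}

\end{document}
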